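# Reconstructing a Disordered Substrate from a Finite Exposure of its Adsorbate at Any Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-averaged density of a two-dimensional fluid can be inverted for the potential of its substrate without an expansion in disorder or density. We give a local inversion rule and prove error bounds for it which are uniform in sample size. For inverse-power particles on an exponentially correlated Gaussian substrate of any strength, $M$ independent frames yield a mean-square error $M^{-1/3+o(1)}$, and no method has a better exponent. For an adsorbate which exchanges particles with a reservoir, a single exposure of duration $t$ yields an error at most $(\ln t)^{-1+o(1)}$, even if the sample never equilibrates.

---

Spread a dense fluid over a rough surface and photograph it with the shutter held open. The picture is bright where the surface attracts particles, but it also records the shells of neighbours around each pinned particle. To recover the surface, one must separate these two effects. Sengupta, Sengupta and Menon [1] did so to first order in the substrate potential $V_d$, using correlations from a replica-symmetric liquid state theory. This leaves an error which no amount of averaging removes. In the dilute limit their rule returns $1-\rho/\rho_0$ for $\beta V_d$, whereas $\rho/\rho_0=\exp(-\beta V_d-\sigma^2/2)$ when $\beta V_d$ is Gaussian with variance $\sigma^2$. The mean-square error is then $e^{\sigma^2}-1-\sigma^2$, or 72% of the signal variance at $\sigma^2=1$. Experiments on colloids in speckle fields [2] have met two further obstacles at strong disorder: the closures fail, and the particles need not explore the landscape during the measurement.

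The exact equilibrium density of a whole finite sample determines its potential [3]. A convergent series for this inverse map is known at low density [4], and numerical inversions exist for dense fluids [5], but without error bounds. At arbitrary density, decomposition into boxes controls the free energy of slowly varying profiles [6]. On lattices, strong convexity of $\ln Z$ bounds the error of a global fit to equilibrium averages, although the fit can be computationally hard [7]. Hamiltonians can also be learned from trajectories or metastable states [8], provided joint observations of neighbouring sites are available. A long exposure retains only one-body information.

This Letter shows that such an image suffices at any density and any disorder strength. We cut the image into windows, treat each as an isolated fluid, and solve a convex problem in it. The resulting bounds require no closure, no decay of correlations and no replica symmetry. We know of no earlier optimal rate for this problem, nor of a guarantee for the density image of an unequilibrated run.

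Our sample $\Omega$ is a square whose side $L\ge1$ is a power of two. The pair potential $\phi(r)$, in units of $k_BT$, is known, nonnegative and nonincreasing. For some $\nu>3$, it is at least a positive multiple of $r^{-\nu}$ at small $r$ and at most a multiple of $r^{-\nu}$ at large $r$. Hard discs and the inverse twelfth power of Ref. [1] both qualify. The function $f=1-e^{-\phi}$ then satisfies $\int(1+|x|)f(x)\,dx<\infty$ and, being monotone, $\int|f(x+y)-f(x)|\,dx\le C|y|$.

The unknown is $u=\beta(\mu-V_d)$, with local activity $z=e^u$. Write $U_S=\sup_S|u|$ for a unit square $S$. We assume that, for some $A\ge1$ and $0<s\le1$,

$$
{\rm Prob}(U_S>y)\le Ae^{-y^2/A},\qquad \mathbb E\,|u(x)-u(x')|^2\le A|x-x'|^{2s}. \tag{1}
$$

Here $\mathbb E$ averages over the disorder and any measurement. The Gaussian field of Ref. [1], with covariance $\sigma^2e^{-r/\xi}$, obeys (1) with $s=1/2$ for all $\sigma$, $\xi$ and $\mu$. The first condition is the usual Gaussian tail bound for its supremum [9].

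For an activity $\zeta$ in a region $D$, the partition function is

$$
Z_D(\zeta)=\sum_{k\ge0}\frac1{k!}\int_{D^k}\prod_i\zeta(x_i)\,dx_i\;e^{-\sum_{i<i'}\phi(x_i-x_{i'})}. \tag{2}
$$

We write $Q_D(\zeta)$ for the Gibbs law, $\langle\cdots\rangle$ for a thermal average, $Q_D=Q_D(z)$ and $Q=Q_\Omega$. For a configuration $\omega$, set $N(w)=\sum_{x\in\omega}w(x)$ and $W(x,\omega)=\sum_{y\in\omega}\phi(x-y)$. The relative entropy $H(P|Q)$ is the excess grand potential of a state $P$, in units of $k_BT$.

The inversion has one parameter, a power of two $\ell\ge2$. Tile $\Omega$ with windows $\Lambda$ of side $\min(\ell,L)$. Tile these with pixels $j$ of side $a$, the largest power of two not exceeding $\ell^{-1/(2s)}$. The data are the time-averaged pixel counts $\bar n_j$. In each window, the reconstruction $\hat u$ is the pixelwise constant field which minimizes

$$
\Phi(v)=\ln Z_\Lambda(e^v)-\sum_{j\subset\Lambda}v_j\bar n_j,\qquad |v_j|\le U. \tag{3}
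$$

We take $U=(6A\ln\ell)^{1/2}$, or a bound on $|u|$ if one is known. The error is

$$
\mathcal R=L^{-2}\,\mathbb E\int_\Omega(\hat u-u)^2\,dx. \tag{4}
$$

Constants $C$ and $c$ depend only on $\phi$, the parameters of the disorder, and the number $h$ introduced below. They never depend on $L$. The symbol $\Gamma$ denotes a number of the form $\exp[C(1+U)^q]$, with $q=1+2/\nu$, and may change from line to line. Since $q<2$, we have $\Gamma=\ell^{o(1)}$. For a bounded substrate, $\Gamma$ is a constant.

Our main results are the following.

**(A)** *Let the image average $M\ge\ell^{1+1/s}$ independent frames, drawn from any state $P$ with $\mathbb E H(P|Q)\le\delta L^2$. Then $\mathcal R\le\Gamma(\ell^{-1}+\delta)$. In equilibrium, the largest allowed $\ell$ gives*

$$
\mathcal R\le M^{-s/(1+s)+o(1)}.
$$

**(B)** *For the Gaussian field of Ref. [1], every rule based on $M$ independent equilibrium frames has $\mathcal R\ge cM^{-1/3}$, even if it uses every particle position in every frame. The exponent in (A) is therefore optimal for this model at every chemical potential and every $\sigma>0$.*

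**(C)** *Let each particle desorb at unit rate, and let particles adsorb at $x$ at rate $z(x)e^{-W(x,\omega)}$ per unit area. Allow any further moves which obey detailed balance with respect to $Q$. Let the image be the average of one trajectory of duration $t$, started from any law $P_0$ with $\mathbb E H(P_0|Q)\le hL^2$. There is a $\Gamma$ such that $t\ge e^{\Gamma\ell}$ implies $\mathcal R\le\Gamma/\ell$. The largest allowed $\ell$ gives*

$$
\mathcal R\le(\ln t)^{-1+o(1)}.
$$

For bounded substrates, the $o(1)$ in (A) and (C) may be replaced by a constant prefactor. In both, arbitrary camera errors $e_j$ in the counts add at most $\Gamma L^{-2}\,\mathbb E\sum_j|e_j|$ to $\mathcal R$. An initially bare surface is allowed in (C), since it has $H(P_0|Q)=\ln Z_\Omega(z)\le\int z$.

The derivation starts from the insertion identity [10]. At activity $\zeta$,

$$
\Big\langle\sum_{x\in\omega}F(x,\omega\setminus x)\Big\rangle=\int\zeta(x)\big\langle e^{-W(x,\omega)}F(x,\omega)\big\rangle\,dx. \tag{5}
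$$

The density is thus $\zeta p$, where $p(x)=\langle e^{-W(x,\omega)}\rangle=\delta\ln Z/\delta\zeta(x)$ lies in $[0,1]$. Likewise, the pair density is at most $\zeta(x)\zeta(y)$. Hence

$$
\langle N(w)^2\rangle\le\int w^2\zeta+\Big(\int|w|\zeta\Big)^2,\qquad |p(x)-p(y)|\le C|x-y|\sup\zeta. \tag{6}
$$

The second bound follows by changing the factors of $e^{-W}$ one at a time.

If the particles outside $D$ are frozen in a configuration $\eta$, those inside have the smaller activity $\zeta_\eta=\zeta e^{-W(\cdot,\eta)}$. Because $p\le1$ and $1-e^{-W}\le\sum f$,

$$
0\le\ln\frac{Z_D(\zeta)}{Z_D(\zeta_\eta)}\le b_D(\eta)\equiv\sum_{y\in\eta}\int_D\zeta(x)f(x-y)\,dx. \tag{7}
$$

For a rectangle $D$, the integral $\int_D\int_{D^c}f$ is at most $C$ times its perimeter. All moments of $z$ are bounded by (1), so

$$
B_\Lambda\equiv\int_\Lambda dx\int_{\Omega\setminus\Lambda}dy\,z(x)z(y)f(x-y),\qquad \mathbb E\sum_\Lambda B_\Lambda\le CL^2/\ell. \tag{8}
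$$

The sum vanishes when there is only one window.

Deep wells are controlled by the repulsive core, as in Ruelle's superstability estimates [11]. Place $k$ particles in a unit square and divide it into $\lfloor\sqrt{k/2}\rfloor^2$ equal cells. At least $k/2$ pairs share a cell, so the least energy obeys $\Psi_k\ge ck^{1+\nu/2}-C$. Maximizing the exponent below over $k$ gives, for $y\ge0$,

$$
\Xi(y)\equiv\sum_k\frac{e^{yk+k^2-\Psi_k}}{k!}\le\exp[C(1+y)^q]. \tag{9}
$$

Suppose that $\zeta\le e^U$ in a window, and let $N_S$ count the particles in a unit square $S$. Then $Z_S(\zeta)\le\Xi(U)$. Conditioning on the exterior of $S$ gives $\langle e^{N_S^2}\rangle\le\Xi(U)$, and hence $\langle N_S\rangle\le\ln\Xi(U)$.

These bounds keep the insertion probability away from zero. Write $p(x)=Z_\Lambda(\zeta e^{-\phi(x-\cdot)})/Z_\Lambda(\zeta)$. Let $D$ consist of a bounded number of unit squares around $x$, outside which $\phi(x-y)\le C|x-y|^{-\nu}$. Empty $D$ in the numerator, and use $Z_\Lambda\le Z_DZ_{\Lambda\setminus D}$ in the denominator. Jensen's inequality in $Q_{\Lambda\setminus D}(\zeta)$ then yields

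$$
p(x)\ge Z_D(\zeta)^{-1}\exp\Big[-\sum_{S\subset\Lambda\setminus D}\langle N_S\rangle\sup_{y\in S}\phi(x-y)\Big]\ge1/\Gamma. \tag{10}
$$

The stability of the inversion comes from two real replicas. For every bounded $w$, we claim that

$$
\ln\frac{Z(\zeta e^{w})\,Z(\zeta e^{-w})}{Z(\zeta)^2}\ge2\int\zeta\,p^2\ln\cosh w\;dx. \tag{11}
$$

This is a nonlinear, inhomogeneous relative of Ginibre's compressibility bound [12]. Its proof adapts the random-cluster representation of the Widom–Rowlinson mixture [13].

Superpose two independent samples of the Gibbs law, coloured red and blue. The ratio in (11) is the mean of $\exp[N_{\rm red}(w)-N_{\rm blue}(w)]$. Join each red–blue pair by a bond, independently, with probability $f$. Every unbonded pair now carries the weight $e^{-\phi}$, whatever its colours. Every bonded pair carries the weight $f$ and must have opposite colours. Given the positions and bonds, each connected cluster therefore takes its two possible colourings independently and with equal probability.

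Averaging over colourings gives $\prod_{\mathcal C}\cosh w_{\mathcal C}$, where $w_{\mathcal C}$ is the signed sum of $w$ over the cluster $\mathcal C$. By Jensen's inequality, the left side of (11) is at least the mean of $\sum_{\mathcal C}\ln\cosh w_{\mathcal C}$. Keep only the single-particle clusters. A red particle at $x$ escapes all bonds with probability $p(x)$, so unbonded particles of each colour have density $\zeta p^2$. This proves (11).

We now turn (11) into an error bound. Call a window *good* if $|u|\le U$ throughout it, and let $\|\cdot\|$ be the $L^2$ norm in the window. Define $z^*=e^{u^*}$ by averaging $z$ over each pixel, and put

$$
R_\Lambda=a^2|\Lambda|+a^{-2}\sum_{j\subset\Lambda}\int_j\int_j|u(x)-u(y)|^2\,dx\,dy.
$$

By (1), $\mathbb ER_\Lambda\le C|\Lambda|/\ell$. On a good window, $|u^*|\le U$ and $\|u-u^*\|^2+\|z-z^*\|^2\le\Gamma R_\Lambda$.

A window fails to be good with probability at most $A\ell^2e^{-U^2/A}=A\ell^{-4}$, and never in the bounded case. Since $|\hat u-u|\le U+|u|$, the Cauchy–Schwarz inequality bounds the contribution of such windows to $\mathcal R$ by $\Gamma/\ell$. Thus

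$$
\mathcal R\le\frac\Gamma\ell+\frac2{L^2}\,\mathbb E\sum_{\rm good}\|\hat u-u^*\|^2. \tag{12}
$$

Let $P'$ be any law for the particles in a good window, with $H(P'|Q_\Lambda)<\infty$ and mean counts $n'_j$. Let $\Phi'$ be (3) with $n'$ in place of $\bar n$. Up to a constant, $\Phi'(v)$ equals $H(P'|Q_\Lambda(e^v))$, which is nonnegative. Consequently

$$
\Phi'\big(\tfrac{v+u^*}2\big)\ge\Phi'(u^*)-H(P'|Q_\Lambda(z^*)).
$$

Apply (11) with $\zeta=e^{(v+u^*)/2}$ and $w=(v-u^*)/2$. Using (10) and $\ln\cosh w\ge w^2/[2(1+|w|)]$, we obtain

$$
\Phi'(v)+\Phi'(u^*)-2\Phi'\big(\tfrac{v+u^*}2\big)\ge\Gamma^{-1}\|v-u^*\|^2. \tag{13}
$$

The last two displays give

$$
\Phi'(v)-\Phi'(u^*)\ge\Gamma^{-1}\|v-u^*\|^2-2H(P'|Q_\Lambda(z^*)). \tag{14}
$$

To replace $z^*$ by $z$, we use the entropy inequality $\langle F\rangle_{P'}\le H(P'|Q')+\ln\langle e^F\rangle_{Q'}$, valid for any two laws. With $Q'=Q_\Lambda$ and $F=N(u-u^*)$, it gives

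$$
H(P'|Q_\Lambda(z^*))\le2H(P'|Q_\Lambda)+\ln\frac{Z_\Lambda(z^*)\,Z_\Lambda(z^2/z^*)}{Z_\Lambda(z)^2}. \tag{15}
$$

For $\zeta=z^*$ or $z^2/z^*$, integration along a straight line gives $\ln[Z_\Lambda(\zeta)/Z_\Lambda(z)]=\int(\zeta-z)\bar p$. Here $\bar p\in[0,1]$ is the average of $p$ along the line. By (6), it varies by at most $\Gamma a$ within a pixel. Now $z-z^*$ has zero mean in each pixel, and $z^2/z^*-z=(z-z^*)+(z-z^*)^2/z^*$. The last term in (15) is therefore at most

$$
\Gamma\Big(a\int_\Lambda|z-z^*|+\|z-z^*\|^2\Big)\le\Gamma R_\Lambda.
$$

The cost of pixelation is thus quadratic, with no assumption on the compressibility.

Finally, $\Phi(\hat u)\le\Phi(u^*)$ by construction. Combining this with (14) and (15) gives the inequality on which both (A) and (C) rest:

$$
\|\hat u-u^*\|^2\le\Gamma\Big\{H(P'|Q_\Lambda)+R_\Lambda+\Big|\sum_{j\subset\Lambda}(\hat u_j-u_j^*)(\bar n_j-n_j')\Big|\Big\}. \tag{16}
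$$

It holds for every image and every $P'$. Camera errors add at most $2U\sum_j|e_j|$ inside the braces, which proves the claim made about them.

For independent frames, take $P'$ to be the marginal $P_\Lambda$ of $P$. Assemble $\Omega$ one window at a time, using (7) and Jensen's inequality at each step. This gives $Z_\Omega\ge\prod_\Lambda Z_\Lambda e^{-B_\Lambda}$. The interactions between windows are repulsive, so the density of $Q$ relative to $\bigotimes_\Lambda Q_\Lambda$ is at most $\exp\sum_\Lambda B_\Lambda$. Relative entropy with respect to a product law is superadditive, and hence

$$
\sum_\Lambda H(P_\Lambda|Q_\Lambda)\le H(P|Q)+\sum_\Lambda B_\Lambda. \tag{17}
$$

The last term of (16) is at most $\|\hat u-u^*\|\,[a^{-2}\sum_j(\bar n_j-n'_j)^2]^{1/2}$. We absorb the first factor into the left side. To bound the second, drop the interactions between unit squares and use $Z_\Omega\ge1$, obtaining $\langle\exp\sum_SN_S^2\rangle_Q\le\prod_S\Xi(U_S)$. Independence of the frames and the entropy inequality then give

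$$
\mathbb E\sum_j(\bar n_j-n_j')^2\le\frac1M\,\mathbb E\Big\langle\sum_SN_S^2\Big\rangle_P\le\frac{(\delta+C)L^2}M. \tag{18}
$$

Our choices ensure that $1/(Ma^2)\le4/\ell$. Equations (8), (12) and (16)–(18) prove (A).

The lower bound (B) follows from the van Trees inequality [14]. If a Gaussian parameter has variance $1/I$ and the data carry Fisher information $\mathcal I$ about it, every estimate has mean-square error at least $1/(I+\mathbb E\mathcal I)$.

Tile $\Omega$ with squares of side $d$, where $M^{-1/3}/2<d\le M^{-1/3}$. In each, place a rescaled copy $w$ of a fixed smooth bump, normalized by $\int w^2=1$. The substrate has spectrum $K(k)=2\pi\sigma^2\xi^2(1+k^2\xi^2)^{-3/2}$, so the Cameron–Martin norm of $w$ satisfies

$$
I=\int\frac{d^2k}{(2\pi)^2}\frac{|\tilde w(k)|^2}{K(k)}\le Cd^{-3}\le CM.
$$

We may write $u=u_\perp+\vartheta w$, where $\vartheta$ is Gaussian with variance $1/I$ and independent of $u_\perp$. The frames carry information $\mathcal I=M\,{\rm Var}\,N(w)$ about $\vartheta$, and $\mathbb E\mathcal I\le CM$ by (6). Apply the van Trees inequality at fixed $u_\perp$, and then Jensen's inequality. For any rule $\hat u$, the result is

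$$
\mathbb E\Big[\int(\hat u-u)w\Big]^2\ge c/M.
$$

There are $L^2/d^2$ orthonormal bumps. Bessel's inequality gives $\mathcal R\ge c/(Md^2)\ge cM^{-1/3}$, proving (B).

A single exposure requires a bound on the relaxation time of one window. Adsorption and desorption in $D$ have the Dirichlet form

$$
\mathcal E_D(F)=\Big\langle\sum_{x\in\omega\cap D}[F(\omega)-F(\omega\setminus x)]^2\Big\rangle.
$$

Let $\tau_D$ be the least constant such that ${\rm Var}\,F\le\tau_D\mathcal E_D(F)$ for every activity $0\le\zeta\le e^U$ in $D$. This includes every frozen exterior. For a square whose side $\ell'\ge1$ is a power of two, we show that

$$
\tau_D\le e^{\Gamma\ell'}. \tag{19}
$$

Surface-order bounds of this type are familiar for lattice spins, and we borrow the bisection method used for Glauber dynamics [15].

Begin with a unit square, and set $m=\int\zeta$. Bound ${\rm Var}\,F$ by $\langle[F-F(\emptyset)]^2\rangle$. In an $n$-particle configuration, write $F-F(\emptyset)$ as a sum of $n$ successive insertions and apply the Cauchy–Schwarz inequality. In the $k$th term, drop the interactions of the last $n-k$ particles and integrate them out. The $k$-particle part of $\mathcal E_D(F)$ is then multiplied by at most

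$$
\sum_{n\ge k}\frac{(k-1)!}{(n-1)!}\,m^{n-k}\le e^m.
$$

Thus $\tau_D\le\exp(e^U)$ for a unit square.

Next join two regions $D$ and $D'$, and put $B=e^{2U}\int_D\int_{D'}f$. Consider the reversible chain on $D$ which first samples $\eta$ in $D'$ and then resamples $D$, each from its conditional Gibbs law. Given $\eta$, the new law in $D$ has density at least $e^{-\sum_xW(x,\eta)}$ relative to $Q_D(\zeta)$. By (7), the laws for two exteriors $\eta,\eta'$ therefore overlap in mass at least $e^{-b_D(\eta)-b_D(\eta')}$. The mean of $b_D$ is at most $B$ from every starting state. By Jensen's inequality, any two copies of the chain can be coupled in one step with probability at least $e^{-2B}$.

Reversibility turns this into an $L^2$ bound. If $\Pi$ and $\Pi'$ are the conditional expectations given the particles in $D$ and in $D'$, then on functions of mean zero

$$
\gamma^2\equiv\|\Pi\Pi'\|^2=\|\Pi\Pi'\Pi\|\le1-e^{-2B}.
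$$

Two orthogonal projections obey $\|\Pi+\Pi'\|\le1+\gamma$. Hence $(1-\gamma){\rm Var}\,F$ is at most the sum of the two mean conditional variances. Since $1/(1-\gamma)\le2/(1-\gamma^2)$,

$$
\tau_{D\cup D'}\le2e^{2B}\max(\tau_D,\tau_{D'}).
$$

Bisect the square in alternate directions until unit squares remain. Each $B$ is at most $Ce^{2U}$ times the length of its cut, and these lengths decrease geometrically. This proves (19).

Equation (19) also shows that (A) applies to frames with a fixed particle number $n$. Choose $\mu$ so that $Q$ gives probability $1/2$ to having at least $n$ particles, and suppose that $|u|\le U$ for this $\mu$. The indicator of that event has variance $1/4$ and Dirichlet form $nQ(N=n)$. Also $n\le2e^UL^2$, by Markov's inequality. The canonical state thus has

$$
H(P|Q)=-\ln Q(N=n)\le\ln(4n\tau_\Omega)\le\Gamma L,
$$

so that $\delta\le\Gamma/L$.

To treat one trajectory, we adapt the one-block estimate of hydrodynamic limit theory [16]. Fix the substrate, write $H_0=H(P_0|Q)$, and denote time averages by a bar. For $G\in L^1(Q)$, the Feynman–Kac bound [17] states that an equilibrium start gives $\mathbb E\,e^{t\bar G}\le e^{t\lambda(G)}$, where

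$$
\lambda(G)=\sup_{\langle\chi^2\rangle=1}\big\{\langle G\chi^2\rangle-\mathcal E_\Omega(\chi)\big\}.
$$

Additional reversible moves increase the Dirichlet form, so they preserve this bound. The entropy inequality on path space transfers it to the initial law $P_0$. For any $J$ observables and any $\theta>0$,

$$
\mathbb E\max_i\bar G_i\le\frac{H_0+\ln J}{\theta t}+\max_i\frac{\lambda(\theta G_i)}\theta. \tag{20}
$$

We also need the following consequence of (5), obtained by writing $\chi(\omega)$ as $\chi(\omega\setminus x)$ plus an increment. For $g\ge0$ and activity at most $z$ in $D$,

$$
\langle N(g)\chi^2\rangle\le2(\sup g)\,\mathcal E_D(\chi)+2\langle\chi^2\rangle\int gz. \tag{21}
$$

In each good window, choose $P'$ in (16) to be the time average of $Q_\Lambda(z_\eta)$, where $\eta$ is the instantaneous exterior configuration. By (7) and convexity of relative entropy, $H(P'|Q_\Lambda)\le\bar b_\Lambda$. The sum of $b_\Lambda$ over good windows has the form $N(g)$, with $\sup g\le Ce^U$ and $\int gz\le\sum_\Lambda B_\Lambda$. Equations (20) and (21), with $\theta=1/(2Ce^U)$, give

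$$
\mathbb E\sum_{\rm good}H(P'|Q_\Lambda)\le2\sum_\Lambda B_\Lambda+\Gamma H_0/t. \tag{22}
$$

It remains to compare $\bar n$ with $n'$. Assign a sign $\kappa_j=\pm1$ to each pixel of the good windows, and define

$$
G_\Lambda=N(\kappa1_\Lambda)-\langle N(\kappa1_\Lambda)\rangle_\eta,\qquad G_\kappa=\sum_{\rm good}G_\Lambda.
$$

Then $\sum_j|\bar n_j-n'_j|=\max_\kappa\bar G_\kappa$, a maximum over at most $2^{L^2/a^2}$ choices.

Set $m=e^U\ell^2$, and let $\tau=e^{\Gamma\ell}$ be the bound from (19). At fixed $\eta$, we have $\langle G_\Lambda\rangle_\eta=0$ and $|G_\Lambda|\le N(1_\Lambda)+m$. By (6), $\langle G_\Lambda^2\rangle_\eta\le2m^2$. Write $\chi=\chi_0+\chi_1$ with $\chi_0=\langle\chi\rangle_\eta$, and let $\mathcal E$ be the Dirichlet form of $\chi$ in this window at fixed $\eta$. Since $\langle\chi_1^2\rangle_\eta\le\tau\mathcal E$, the Cauchy–Schwarz inequality and (21) give

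$$
\langle G_\Lambda\chi^2\rangle_\eta\le2|\chi_0|\sqrt{2m^2\tau\mathcal E}+(2+3m\tau)\mathcal E.
$$

If $\theta\le1/(10m\tau)$, completing the square yields

$$
\theta\langle G_\Lambda\chi^2\rangle_\eta-\mathcal E\le4\theta^2m^2\tau\langle\chi^2\rangle_\eta.
$$

Average over $\eta$ and sum over the good windows, of which there are at most $L^2$. Their Dirichlet forms sum to at most $\mathcal E_\Omega$, so $\lambda(\theta G_\kappa)\le4\theta^2m^2\tau L^2$. With $\theta=t^{-1/2}$, Eq. (20) becomes

$$
\mathbb E\sum_j|\bar n_j-n_j'|\le t^{-1/2}\big(H_0+L^2a^{-2}\ln2+4m^2\tau L^2\big). \tag{23}
$$

Now average over the disorder. If $t\ge e^{\Gamma\ell}$ with a sufficiently large $\Gamma$, the condition on $\theta$ holds and the right side of (23) is at most $L^2/\ell$. Insert (22) and (23) into (16), using $|\hat u_j-u^*_j|\le2U$. Equations (8) and (12) then give (C). The relaxation time of the whole sample has not entered.

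The minimization in (3) can be carried out by a convergent iteration. The gradient of $\Phi$ is the difference between the model counts and the observed counts. Its Hessian is the covariance matrix of the counts, with eigenvalues between $a^2/\Gamma$ and $\Gamma a^2\ell^2$ by (13) and (6). Gradient descent with step $1/(\Gamma a^2\ell^2)$, clipped to $|v_j|\le U$, therefore converges geometrically from any starting field. A single unconstrained Newton step from a uniform field is a linear-response inversion of the kind used in Ref. [1]. The windows are treated independently, so the work at fixed accuracy is proportional to the area.

These results have several limitations. First, the constants are worst-case bounds and grow rapidly with the chemical potential. Near freezing they establish convergence and exponents, but they do not supply useful numerical error bars. Evaluating $Z_\Lambda$ can also be costly for large windows, and we have made no numerical tests. Second, the errors are averaged over the surface, and attractive, dipolar and unscreened logarithmic interactions are not covered. Finally, (C) requires exchange with a reservoir. Under purely local, number-conserving moves, a large empty region can stay empty throughout the exposure and reveal nothing. We have not shown that the logarithmic rate in (C) is optimal.

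Where might such a reconstruction be tested? Colloids in a speckle field [2] offer a landscape which can be measured independently, and hence a direct comparison of (3) with linear response as the disorder is increased. Adsorbates in contact with a vapour or a solution are the natural setting for (C), particularly when the probe is too slow to resolve individual configurations. For repulsive particles in that setting, the exposure needed for a given accuracy is independent of the size of the surface, whether or not the adsorbate has reached equilibrium.

---

[1] A. Sengupta, S. Sengupta and G. I. Menon, *Probing Disordered Substrates by Imaging the Adsorbate in its Fluid Phase*, arXiv (October 2004).

[2] J. Bewerunge, A. Sengupta, R. F. Capellmann, F. Platten, S. Sengupta and S. U. Egelhaaf, arXiv:1607.02288.

[3] N. D. Mermin, Phys. Rev. **137**, A1441 (1965); J. T. Chayes, L. Chayes and E. H. Lieb, Commun. Math. Phys. **93**, 57 (1984). The convex functional (3) comes from this variational approach.

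[4] S. Jansen, T. Kuna and D. Tsagkarogiannis, arXiv:1906.02322.

[5] D. de las Heras, J. Renner and M. Schmidt, arXiv:1812.02185; F. Sammüller, S. Hermann, D. de las Heras and M. Schmidt, arXiv:2307.04539.

[6] M. Jex, M. Lewin and P. S. Madsen, arXiv:2310.18028.

[7] A. Montanari, arXiv:1409.3821; G. Bresler, D. Gamarnik and D. Shah, arXiv:1409.3836; A. Anshu, S. Arunachalam, T. Kuwahara and M. Soleimanifar, arXiv:2004.07266.

[8] G. Bresler, D. Gamarnik and D. Shah, arXiv:1410.7659; A. Jayakumar, A. Y. Lokhov, S. Misra and M. Vuffray, arXiv:2410.13800; T. Bergamaschi, arXiv:2610.01074; B. Wang, Q. Ye and C.-F. Chen, arXiv:2610.01538.

[9] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chaps. 1 and 2.

[10] B. Widom, J. Chem. Phys. **39**, 2808 (1963); X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).

[11] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

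[12] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[13] J. T. Chayes, L. Chayes and R. Kotecký, Commun. Math. Phys. **172**, 551 (1995); R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[14] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[15] F. Martinelli, *Lectures on Glauber Dynamics for Discrete Spin Models*, Lecture Notes in Mathematics **1717** (Springer, 1999); L. Bertini, N. Cancrini and F. Cesi, Ann. Inst. H. Poincaré Probab. Statist. **38**, 91 (2002).

[16] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988); C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).

[17] L. Wu, Ann. Inst. H. Poincaré Probab. Statist. **36**, 435 (2000).
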